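\documentclass{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Unbounded attractors in scalar parabolic problems]{Global attraction and optimal thickness of unbounded attractors in scalar parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The existence theorem of Bana\'skiewicz, Carvalho, Garcia-Fuentes and Kalita yields an unbounded attractor which attracts solutions only inside bounded regions. For the equation $u_t=Au+f(u)$ they obtain attraction in the whole space when $f$ decays at infinity or has a small Lipschitz constant there. We prove the existence theorem under weaker assumptions, and we show that for scalar reaction-diffusion equations without resonance neither decay nor smallness is needed. In any space dimension, the unbounded attractor attracts all bounded sets whenever the nonlinearity is bounded and locally Lipschitz, or sublinear and Lipschitz. For Lipschitz nonlinearities we also find the optimal exponent with which the thickness of the attractor decays at infinity. With Dirichlet conditions the attraction persists for gradient dependent nonlinearities, and at resonance under a repelling Landesman--Lazer condition. The first extension fails for Neumann conditions, and the second one fails if the sign condition is reversed.
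\end{abstract}

\maketitle

\section{Introduction and summary of results}

A semigroup is slowly non-dissipative if its solutions exist for all positive times but no bounded set absorbs them. Chepyzhov and Goritskii \cite{CG} proposed to replace the global attractor, in this situation, by the set $\J$ of points which lie on global solutions bounded in the past. This set is called the unbounded attractor. Its structure in one space dimension is studied in \cite{BG,PR,LF}, and general existence and perturbation results are found in \cite{BF,BBCF}.

Our starting point is the existence theorem of Bana\'skiewicz, Carvalho, Garcia-Fuentes and Kalita \cite[Theorem 3]{BCGK}. There the phase space splits as $X=E^+\oplus E^-$, with $P$ the projection on the finite dimensional space $E^+$, and $\J$ attracts a bounded set $B$ in the sense that
\begin{equation}\label{local}
\lim_{t\to\infty}\dist\big(S(t)B\cap\{\|Pu\|\le R\},\J\big)=0\quad\text{for every }R.
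\end{equation}
Here $\dist$ is the Hausdorff semidistance, and $\dist(\emptyset,\cdot)=0$. This says nothing about the solutions which escape to infinity. The property one wants from an attractor is
\begin{equation}\label{global}
\lim_{t\to\infty}\dist(S(t)B,\J)=0 .
\end{equation}
Two examples explain the difficulty.

\begin{Example}\label{ex:ode}
The following system is a variant of \cite[Example 3]{BCGK}:
\[
x'=x,\qquad y'=-y+\frac{|x|}{1+|x|}\max\{-1,\min\{y,1\}\}.
\]
The linear part is hyperbolic, the nonlinearity is bounded and Lipschitz, and $\J=\R\times\{0\}$. The solution $(e^t,(1+e^{-t})/2)$ does not approach $\J$.
\end{Example}

\begin{Example}\label{ex:sin}
Consider $u_t=\Delta u+\beta u+a\sin u$ in $L^2(\Omega)$, where $\beta$ lies between two eigenvalues of $-\Delta$. The nonlinearity is again bounded and Lipschitz. It does not decay at infinity, and its Lipschitz constant on every ball of $L^2(\Omega)$ is $|a|$.
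\end{Example}

For $u_t=Au+f(u)$ with bounded $f$, property \eqref{global} was proved in \cite{CG} when $f$ decays polynomially. In \cite[Sections 4.3 and 4.4]{BCGK} it was proved for slower decay, and for $f$ with a small Lipschitz constant outside a cylinder. The last result uses inertial manifolds. The gap condition for these manifolds has since been refined in \cite{CKO}, but it still bounds the Lipschitz constant. None of these results covers Example \ref{ex:sin} with large $a$, and Example \ref{ex:ode} shows that for a general $f$ some restriction is unavoidable.

The main result of this article is that for scalar equations with a local nonlinearity no such restriction is needed. Consider
\begin{equation}\label{rd}
u_t=\Delta u+\beta u+g(x,u)
\end{equation}
in a smooth bounded domain of any dimension, with Dirichlet or Neumann conditions. Let $\lambda_1<\lambda_2\le\dots$ be the eigenvalues of $-\Delta$, let $\lambda_n<\beta<\lambda_{n+1}$, and let $E^+$ be spanned by the first $n$ eigenfunctions. Denote by $\Phi(p)=\{q\in E^-:p+q\in\J\}$ the fibre of $\J$ over $p\in E^+$. We prove that for \emph{every} bounded $g$ which is Lipschitz in $u$, property \eqref{global} holds and
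\begin{equation}\label{rate}
\diam\Phi(p)\le C\|p\|^{-\frac{\lambda_{n+1}-\beta}{\beta-\lambda_1}}\quad\text{for large }\|p\|,
\end{equation}
cf.\ Corollary \ref{cor:rd}. The exponent does not depend on $g$. In \cite[Section 4.3]{BCGK} it is reached only under an assumption of sufficiently fast polynomial decay. We show in Theorem \ref{thm:optimal} that it is optimal for every domain and every $\beta$ as above.

We obtain this from abstract results. Theorem \ref{thm:exist} gives the conclusions of \cite[Theorem 3]{BCGK} without the absorbing strip and the positively invariant exterior regions required there. This lets us treat unbounded nonlinearities. Theorem \ref{thm:main} strengthens \eqref{local} to \eqref{global}, and gives the rates, when the time-one map is asymptotically linear on differences far out along $E^+$.

We then verify these assumptions for parabolic problems. Theorem \ref{thm:pde} allows any sublinear Lipschitz $g$ and any hyperbolic sectorial operator with compact resolvent in $L^2$, provided that its unstable eigenfunctions are nonzero almost everywhere. For self-adjoint operators on nonatomic spaces the last condition is necessary for the thickness to decay for all $g$, cf.\ Theorem \ref{thm:necessary}. Theorem \ref{thm:bounded} covers bounded nonlinearities which are only locally Lipschitz. Theorem \ref{thm:grad} covers Dirichlet problems with gradient dependence, and Dirichlet problems with neutral directions. The study of neutral directions is suggested in the introduction of \cite{BCGK}.

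The mechanism is the following. At almost every point $x$, a large solution runs quickly through a long interval of values. Hence $g_u(x,u(t,x))$ is weakly small, although it need not be small in norm, and parabolic smoothing turns weak smallness into smallness of the effect on solutions. Averaging lemmas of a similar kind are classical in boundary value problems at resonance, see \cite{Sol,KKR}. The cone argument which we use comes from the theory of inertial manifolds, where the spatial averaging principle of Mallet-Paret and Sell \cite{MPS} also exploits the local form of the nonlinearity in place of a large spectral gap.

Our results have limitations. We consider only autonomous problems. For unbounded $g$, for nonsmooth domains, and in Theorem \ref{thm:grad}, we obtain every exponent below the one in \eqref{rate} but not the endpoint. For $g$ which is only locally Lipschitz we obtain no rate.

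Section \ref{sec:abstract} contains the abstract theory, and Section \ref{sec:pde} its application to parabolic equations. In Section \ref{sec:sharp} we show that the exponent and the assumptions are sharp.

\section{Unbounded attractors and attraction in the whole space. Abstract case.}\label{sec:abstract}

\subsection{Existence without an absorbing strip}
Let $X$ be a real Banach space, and let $\{S(t)\}_{t\ge0}$ be a semigroup on $X$ such that $(t,u)\mapsto S(t)u$ is continuous. Let $P\neq0$ be a bounded projection of finite rank, $E^+=PX$ and $E^-=(I-P)X$. A global solution is a function $\xi:\R\to X$ with $S(t)\xi(s)=\xi(t+s)$ for $t\ge0$ and $s\in\R$. We set
\[
\J=\{\xi(0):\ \xi\text{ is a global solution and }\xi((-\infty,0])\text{ is bounded}\}.
\]
This set is invariant. We make two assumptions. The second one keeps its label from \cite{BCGK}.
\begin{itemize}
\item[(G)] There is a set $Q\supset E^+$ which absorbs bounded sets, and for every $R\ge0$ the set
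\[
K_R=\{u\in Q:\ \|PS(t)u\|\le R\text{ for some }t\ge0\}
\]
is bounded.
\item[(H3)] For every bounded $B$ the set $S(t)B$ lies in the $\eps(t,B)$-neighbourhood of a compact set, where $\eps(t,B)\to0$ as $t\to\infty$.
\end{itemize}

\begin{Remark}\label{rem:H}
Assumptions (H1) and (H2) of \cite{BCGK} imply (G). Indeed, they provide an absorbing and positively invariant set $Q\supset E^+$, contained in a strip $\{\|(I-P)u\|\le D\}$. They also provide, for each $R$, a bounded set $H\supset Q\cap\{\|Pu\|\le R\}$ such that $Q\setminus H$ is positively invariant. Then $K_R\subset H$.
\end{Remark}

The next two proofs adapt the compactness and degree arguments of \cite{CG,BCGK}.

\begin{Lemma}\label{lem:compact}
Assume (G) and (H3). If $\{u_n\}$ is bounded, $t_n\to\infty$ and $\|PS(t_n)u_n\|\le R$, then a subsequence of $S(t_n)u_n$ converges to a point of $\J$.
\end{Lemma}
\begin{proof}
For every fixed $s\ge0$ we have $S(t_n-s)u_n\in K_R$ for large $n$. So, for fixed integers $k,l\ge0$, all but finitely many of the points $S(t_n-k)u_n$ lie in $S(l)K_R$. Since $l$ is arbitrary, (H3) shows that this sequence is totally bounded. By a diagonal argument we may assume that $S(t_n-k)u_n$ converges for every $k$. By continuity, $\xi(t)=\lim_n S(t_n+t)u_n$ exists for every $t\in\R$, and $\xi$ is a global solution. For $t\le0$ we have $\xi(t)\in\overline{K_R}$.
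\end{proof}

\begin{Theorem}\label{thm:exist}
Assume (G) and (H3). Then $\J$ is closed, the sets $\J\cap\{\|Pu\|\le R\}$ are compact, and $P\J=E^+$. Moreover \eqref{local} holds for every bounded $B$, and $\J$ is contained in every closed set with this property.
\end{Theorem}
\begin{proof}
Since $Q$ absorbs the past of every solution which is bounded in the past, $\J\subset Q$. By invariance, every sequence in $\J\cap\{\|Pu\|\le R\}$ can be written as $S(n)u_n$ with $u_n\in K_R$. Lemma \ref{lem:compact} gives the compactness of this set, and hence $\J$ is closed. If \eqref{local} failed, we would have a sequence as in Lemma \ref{lem:compact} which stays away from $\J$, and this is impossible.

Let $\xi$ be a global solution with $B=\xi((-\infty,0])$ bounded. Then $\xi(0)\in S(t)B\cap\{\|Pu\|\le\|P\xi(0)\|\}$ for all $t\ge0$. This proves the minimality.

Finally, let $p\in E^+$ and $R=\|p\|$. Take an open ball $U$ of $E^+$ which contains $K_R\cap E^+$. Then $p\in U$, and $p\notin PS(t)\partial U$ for all $t\ge0$. By homotopy invariance of the Brouwer degree, $\deg(PS(n),U,p)=1$. So there are $u_n\in U$ with $PS(n)u_n=p$, and Lemma \ref{lem:compact} gives $p\in P\J$.
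\end{proof}

\subsection{Semigroups which are linear at infinity}
Let $T(t)$ be a linear $C_0$-semigroup which commutes with $P$. On $E^+$ it extends to a group. We assume that for $t\ge0$
\begin{equation}\label{split}
\|T(t)\|\le Me^{\gamma_0t},\qquad \|T(-t)P\|\le Me^{-\gamma_1t},\qquad \|T(t)(I-P)\|\le Me^{-\gamma_2t},
\end{equation}
where $\gamma_0,\gamma_2>0$ and $\gamma_1\ge0$. The value $\gamma_1=0$ allows for neutral directions. We write
\[
N=S(1)-T(1),\qquad \theta=e^{-\gamma_2},
\]
and we consider the following conditions.
\begin{itemize}
\item[(L1)] For every $\eps>0$ there is $C_\eps$ such that $\|S(t)u-T(t)u\|\le\eps\|u\|+C_\eps$ for $u\in X$ and $t\in[0,1]$.
\item[(L2)] If $R_n\to\infty$, and $u_n/R_n$ and $v_n/R_n$ converge to the same $p\in E^+\setminus\{0\}$, then
\[
\|N(u_n)-N(v_n)\|=o(1+\|u_n-v_n\|).
\]
\item[(L2)$_{\rm s}$] Condition (L2) holds with $o(\|u_n-v_n\|)$ on the right, and the maps $S(t)$, $t\in[0,1]$, are Lipschitz with a common constant.
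\item[(L3)] The map $N$ has bounded range. Moreover there is $\sigma>0$ such that for every $D$
\[
\|N(u)-N(v)\|\le C_D\|Pu\|^{-\sigma}\|u-v\|\quad\text{if }\|Pu\|\ge1,\ \|(I-P)u\|\le D,\ \|u-v\|\le D.
\]
\end{itemize}
We will use the standard equivalent norms $\|u\|_0=\sup_{t\ge0}e^{-\gamma_0t}\|T(t)u\|$ and
\[
|u|=\max\Big\{\sup_{t\ge0}e^{\gamma_1t}\|T(-t)Pu\|,\ \sup_{t\ge0}e^{\gamma_2t}\|T(t)(I-P)u\|\Big\}.
\]
Then $|u|=\max\{|Pu|,|(I-P)u|\}$, and for $t\ge0$
\[
\|T(t)u\|_0\le e^{\gamma_0t}\|u\|_0,\qquad |T(t)Pu|\ge e^{\gamma_1t}|Pu|,\qquad |T(t)(I-P)u|\le e^{-\gamma_2t}|(I-P)u|.
\]
The first lemma replaces the absorbing strip by a family of cones. Put $\ell_\delta(u)=|(I-P)u|-\delta|Pu|$ and $\theta_1=(1+\theta)/2$.

\begin{Lemma}\label{lem:spread}
Assume (L1). For every $\delta\in(0,1]$ there is $c_\delta>0$ such that
\begin{equation}\label{spread}
\ell_\delta(S(t)u)\le2\theta_1^{\lfloor t\rfloor}|(I-P)u|+c_\delta\quad\text{for }u\in X,\ t\ge0 .
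\end{equation}
In particular $\ell_\delta\le c_\delta$ on $\J$. If $\gamma_1>0$, then (G) holds.
\end{Lemma}
\begin{proof}
Let $a=|Pu|$ and $b=|(I-P)u|$. By (L1), for $s\in[0,1]$,
\[
\ell_\delta(S(s)u)\le e^{-\gamma_2s}b-\delta a+2\eps(a+b)+C .
\]
Choose $2\eps=\delta(1-\theta_1)$. Then $\ell_\delta(S(s)u)\le2b+C$ and
\begin{equation}\label{step}
\ell_\delta(S(1)u)\le\theta_1\ell_\delta(u)+C .
\end{equation}
Iteration gives \eqref{spread}. The bound on $\J$ follows by sending the initial time to $-\infty$.

Let $\gamma_1>0$. The set $Q=\{\ell_1\le c_1+1\}$ contains $E^+$ and absorbs bounded sets. For $u\in Q$ and $u_j=S(j)u$, inequality \eqref{step} gives $|u_j|\le|Pu_j|+C$, with $C$ independent of $u$ and $j$. So (L1) yields, for every $\eps>0$,
\[
|PS(s)u_j|\ge(e^{\gamma_1s}-\eps)|Pu_j|-C_\eps\quad\text{for }s\in[0,1].
\]
Hence there is $R_0$ such that $|Pu_j|\ge R_0$ implies $|Pu_{j+1}|\ge|Pu_j|$ and $|PS(s)u_j|\ge|Pu_j|/2$. If $|Pu|\ge R_0$, we get $|PS(t)u|\ge|Pu|/2$ for all $t\ge0$. Thus $|Pu|$ is bounded on $K_R$, and so is $|u|$.
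\end{proof}

\begin{Lemma}\label{lem:uniform}
Assume (L1) and (L2), and let $\eps,\rho>0$. Let $Y\subset X$ be a set on which every $\ell_\delta$ is bounded above. Then there is $R_*$ such that
\[
|N(u)-N(v)|\le\eps\max\{|u-v|,\rho\}\quad\text{for all }v\in X\text{ and all }u\in Y\text{ with }|u|\ge R_* .
\]
Under (L2)$_{\rm s}$ this also holds for $\rho=0$.
\end{Lemma}
\begin{proof}
Otherwise the inequality fails along sequences $u_n\in Y$ and $v_n\in X$ with $R_n=|u_n|\to\infty$. The assumption on $Y$ gives $(I-P)u_n/R_n\to0$. So, for a subsequence, $u_n/R_n\to p\in E^+$ with $|p|=1$. If $|u_n-v_n|\ge cR_n$ along a subsequence, with $c>0$, then (L1) gives $|N(u_n)|+|N(v_n)|=o(|u_n-v_n|)$, a contradiction. In the remaining case $v_n/R_n\to p$, which contradicts (L2), or (L2)$_{\rm s}$ if $\rho=0$.
\end{proof}

\begin{Lemma}\label{lem:cone}
Assume (L1). Let $\rho\in[0,1]$ and $0<2\eps<1-\theta$. If $\rho>0$, assume also that $e^{\gamma_1}-\eps>1$. For $u_0\in X$ and $v_0\in\J$ put $u_j=S(j)u_0$, $v_j=S(j)v_0$ and $w_j=u_j-v_j$. Suppose that $Pw_n=0$ and that
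\[
|N(u_j)-N(v_j)|\le\eps_j\max\{|w_j|,\rho\},\quad 0\le\eps_j\le\eps,\quad\text{for }0\le j<n .
\]
Then, with $C$ depending only on $c_{1/2}$,
\[
|w_j|\le\max\Big\{\rho,\ C(1+|u_0|)\prod_{i<j}(\theta+\eps_i)\Big\}\quad\text{for }0\le j\le n .
\]
\end{Lemma}
\begin{proof}
Let $a_j=|Pw_j|$ and $b_j=\max\{|(I-P)w_j|,\rho\}$. If $a_j>b_j$ for some $j<n$, then
\[
a_{j+1}\ge(e^{\gamma_1}-\eps)a_j>\rho,\qquad |(I-P)w_{j+1}|\le(\theta+\eps)a_j<a_{j+1}.
\]
So $a_{j+1}>b_{j+1}$, and by induction $a_n>0$, a contradiction. Thus $a_j\le b_j$ for all $j\le n$. It follows that $\max\{|w_j|,\rho\}=b_j$ and
\[
b_{j+1}\le\max\{\rho,(\theta+\eps_j)b_j\}.
\]
It remains to bound $b_0$. If $b_0>\rho$, then Lemma \ref{lem:spread} gives
\[
b_0\le|u_0|+\tfrac12|Pv_0|+c_{1/2}\le|u_0|+\tfrac12(|u_0|+b_0)+c_{1/2}.
\]
Hence $b_0\le3|u_0|+2c_{1/2}$.
\end{proof}

\subsection{Global attraction and thickness}
For a bounded set $B$ let $Y_B=\J\cup\bigcup_{t\ge0}S(t)B$ and
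\[
d_B(r)=\sup\{\|u-v\|:\ u\in Y_B,\ v\in\J,\ Pu=Pv,\ \|Pu\|\ge r\}.
\]
Note that $\diam\Phi(p)\le d_B(\|p\|)$. We can now prove the main abstract result.

\begin{Theorem}\label{thm:main}
Assume (H3), \eqref{split} and (L1). Assume further either that $\gamma_1>0$ and (L2) holds, or that (G) and (L2)$_{\rm s}$ hold. Then all conclusions of Theorem \ref{thm:exist} are valid, and for every bounded set $B$ we have the following.
\begin{itemize}
\item[(i)] $\lim_{t\to\infty}\dist(S(t)B,\J)=0$ and $\lim_{r\to\infty}d_B(r)=0$.
\item[(ii)] Let (L2)$_{\rm s}$ hold. Then for every $\gamma\in(0,\gamma_2)$
\begin{equation}\label{thick}
d_B(r)\le C_{B,\gamma}\,r^{-\gamma/\gamma_0}\quad\text{for large }r.
\end{equation}
For every $u\in X$ with unbounded orbit there is $v\in\J$ such that for every $\gamma\in(0,\gamma_2)$
\begin{equation}\label{track}
\|S(t)u-S(t)v\|\le C_{u,\gamma}\,e^{-\gamma t}\quad\text{for }t\ge0 .
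\end{equation}
\item[(iii)] If $\gamma_1>0$ and both (L2)$_{\rm s}$ and (L3) hold, then \eqref{thick} and \eqref{track} hold with $\gamma=\gamma_2$.
\end{itemize}
\end{Theorem}
\begin{proof}
By Lemma \ref{lem:spread}, (G) holds in both cases, and every $\ell_\delta$ is bounded above on $Y_B$. Fix $\eps>0$ with $2\eps<1-\theta$, and with $e^{\gamma_1}-\eps>1$ if $\gamma_1>0$. Take $\rho=0$ if (L2)$_{\rm s}$ holds, and any $\rho\in(0,1]$ otherwise. Let $R_*$ be given by Lemma \ref{lem:uniform} for $Y=Y_B$. We increase it so that $|S(t)u|<R_*$ for $u\in B$ and $t\in[0,1]$. Constants below may depend on $B$, $\eps$ and $\rho$.

\emph{Step 1. Thickness.} Let $u\in Y_B$ and $v\in\J$ satisfy $Pu=Pv$ and $|u|\ge R_*$. The point $u$ lies on a solution which starts in $B$ or is bounded in the past, and $v$ lies on a solution which is bounded in the past. We follow both solutions backwards in steps of length one.

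Suppose that the points obtained from $u$ never enter the ball $\{|\cdot|<R_*\}$. By the choice of $R_*$, the solution through $u$ is then the one bounded in the past. Lemma \ref{lem:cone} applies with arbitrarily large $n$ and with $|u_0|$ bounded independently of $n$. So $|u-v|\le\rho$.

Otherwise we stop one step before the first entry. We obtain $u=u_n$ and $v=v_n$ for some $n\ge0$, where $u_j=S(j)u_0\in Y_B$, $v_j=S(j)v_0\in\J$, and $|u_j|\ge R_*$ for $0\le j\le n$. Since $u_0\in S(1)\{|\cdot|<R_*\}$, we have $|u_0|\le C$. Lemma \ref{lem:cone} gives $|u-v|\le\max\{\rho,C(\theta+\eps)^n\}$. By (L1), $\|u_{j+1}\|_0\le(e^{\gamma_0}+\eps)\|u_j\|_0+C$, whence $\|Pu\|\le C(e^{\gamma_0}+\eps)^n$. Eliminating $n$, we get for large $r$
\[
d_B(r)\le2\max\{\rho,Cr^{-\nu}\},\qquad \nu=\frac{-\ln(\theta+\eps)}{\ln(e^{\gamma_0}+\eps)} .
\]
As $\rho$ is zero or arbitrarily small, $d_B(r)\to0$. If $\rho=0$ we get \eqref{thick}, because $\nu\to\gamma_2/\gamma_0$ as $\eps\to0$.

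\emph{Step 2. Attraction.} Since $P\J=E^+$, for every $r$ we have
\[
\dist(S(t)B,\J)\le\max\big\{\dist(S(t)B\cap\{\|Pu\|\le r\},\J),\ d_B(r)\big\}.
\]
We let $t\to\infty$, using \eqref{local}, and then $r\to\infty$. This proves (i).

\emph{Step 3. Tracking.} Let $u$ have unbounded orbit, and take $B=\{u\}$. Then $\|PS(t)u\|\to\infty$, since otherwise $S(t)u$ would lie in a fixed $K_R$ for all large $t$. Choose $j_0$ such that $|S(j)u|\ge R_*$ for $j\ge j_0$. Since $\J$ is invariant and $P\J=E^+$, there are $v^n\in\J$ with $PS(n)v^n=PS(n)u$. Lemma \ref{lem:cone}, started at time $j_0$, gives
\begin{equation}\label{pretrack}
|S(j)u-S(j)v^n|\le C(\theta+\eps)^j\quad\text{for }j_0\le j\le n,
\end{equation}
with $C$ independent of $n$. Taking $j=j_0$ we see that all $v^n$ lie in one set $K_R$. So a subsequence converges to some $v\in\J$. The points $v^n$ do not depend on $\eps$, and therefore $v$ satisfies \eqref{pretrack} for every small $\eps$ and all $j\ge j_0(\eps)$. The Lipschitz property in (L2)$_{\rm s}$ takes care of noninteger times. This proves (ii).

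\emph{Step 4. The endpoint.} Assume (L3) and $\gamma_1>0$. Since $N$ is bounded, $|(I-P)S(1)u|\le\theta|(I-P)u|+C$, and so $(I-P)Y_B$ is bounded. Also $|PS(1)u|\ge e^{\gamma_1}|Pu|-C$. After increasing $R_*$, every $u\in Y_B$ with $|u|\ge R_*$ satisfies $\|Pu\|\ge1$ and $|PS(1)u|\ge(e^{\gamma_1}-\eps)|Pu|$.

Along the orbit segments used in Steps 1 and 3 we thus have $|Pu_j|\ge(e^{\gamma_1}-\eps)^j$, and we already know that $|u_j-v_j|\le C$. By (L3), we can apply Lemma \ref{lem:cone} again with
\[
\eps_j=\min\{\eps,\ C(e^{\gamma_1}-\eps)^{-\sigma j}\}.
\]
This sequence is summable, so $\prod_{i<j}(\theta+\eps_i)\le C\theta^j$. Moreover $\|u_{j+1}\|_0\le e^{\gamma_0}\|u_j\|_0+C$, so that $\|Pu_n\|\le Ce^{\gamma_0n}$. With these two bounds Steps 1 and 3 give (iii).
\end{proof}

\section{Unbounded attractors for scalar parabolic PDEs}\label{sec:pde}

\subsection{Problem setting and rescaled solutions}\label{sec:setting}
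Let $(\Omega,m)$ be a $\sigma$-finite measure space, and let $\|\cdot\|$ be the norm of the real space $L^2=L^2(\Omega,m)$. Let $-A$ be a densely defined sectorial operator in $L^2$ with compact resolvent, and let $T(t)=e^{At}$. Then $L^2$ is separable, $T(t)$ is compact for $t>0$, and $\|A^kT(t)\|\le C_kt^{-k}$ for $t\in(0,1]$. Put
\[
\HH=L^2(0,1;L^2),\qquad (\K h)(t)=\int_0^tT(t-s)h(s)\,ds .
\]
The operator $\K:\HH\to C([0,1];L^2)$ is bounded. For each $t>0$ the map $h\mapsto(\K h)(t)$ is compact, since it is the norm limit of the maps $h\mapsto T(\tau)(\K h)(t-\tau)$ as $\tau\to0$. By dominated convergence it follows that
\begin{equation}\label{compact}
y_n\rightharpoonup y\text{ in }L^2,\quad h_n\rightharpoonup h\text{ in }\HH\quad\Longrightarrow\quad T(\cdot)y_n+\K h_n\to T(\cdot)y+\K h\text{ in }\HH .
\end{equation}
We also use the theorem of de Simon \cite{dS}, which says that for an analytic semigroup on a Hilbert space
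\begin{equation}\label{maxreg}
\|\partial_t\K h\|_{\HH}+\|A\K h\|_{\HH}\le C\|h\|_{\HH}.
\end{equation}
Suppose that $u_n=T(\cdot)u_n(0)+\K h_n$, where $u_n(0)/R_n\to p$ in $L^2$ and $h_n/R_n\to0$ in $\HH$. By \eqref{maxreg}, the functions $z_n=u_n/R_n$ and $z=T(\cdot)p$ satisfy
\begin{equation}\label{conv}
\begin{gathered}
z_n\to z\text{ in }C([0,1];L^2),\\
\partial_tz_n\to\partial_tz\ \text{ and }\ Az_n\to Az\ \text{ in }L^2(\tau,1;L^2)\text{ for every }\tau\in(0,1).
\end{gathered}
\end{equation}
We will impose the following conditions on $A$.
\begin{itemize}
\item[(HA1)] The spectrum of $A$ meets the open right half-plane and does not meet the imaginary axis.
\item[(HA2)] Every complex eigenfunction of $A$ whose eigenvalue has positive real part is nonzero almost everywhere.
\end{itemize}
Under (HA1) we let $P$ be the spectral projection for the right half-plane. Then \eqref{split} holds with some $\gamma_0,\gamma_1,\gamma_2>0$, and we fix any such constants. For the endpoint exponent we need a quantitative form of (HA2).
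\begin{itemize}
\item[(HA3)] The measure $m$ is finite, and $D(A)$ is continuously embedded in $L^r$ for some $r\in(2,\infty)$. There are $C$ and $\kappa\in(0,1]$ such that $m(\{|\varphi|\le\eps\})\le C\eps^\kappa$ for all $\eps>0$ and all $\varphi\in E^+$ with $\|\varphi\|=1$.
\end{itemize}

\begin{Lemma}\label{lem:speed}
Assume (HA1) and (HA2). If $p\in E^+\setminus\{0\}$ and $z=T(\cdot)p$, then $\partial_tz\ne0$ almost everywhere in $(0,1)\times\Omega$.
\end{Lemma}
\begin{proof}
We have $Ap\neq0$. Denoting by $\Pi_\lambda$ the spectral projections, we can write $\partial_tz$ as the finite sum
\[
\partial_tz(t,x)=\sum_{\lambda,k}\frac{t^k}{k!}e^{\lambda t}\varphi_{\lambda,k}(x),\qquad \varphi_{\lambda,k}=(A-\lambda)^k\Pi_\lambda Ap .
\]
Choose $\lambda$ with $\Pi_\lambda Ap\ne0$. The last nonzero $\varphi_{\lambda,k}$ is an eigenfunction, so it is nonzero at almost every $x$. The functions $t^ke^{\lambda t}$ are linearly independent. Hence for such $x$ the analytic function $\partial_tz(\cdot,x)$ has finitely many zeros in $(0,1)$.
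\end{proof}

\subsection{The case of an arbitrary Lipschitz constant}
Consider, in $X=L^2$, the equation
\begin{equation}\label{pde}
u_t=Au+g(x,u)
\end{equation}
under the following assumption.
\begin{itemize}
\item[(Hg)] The function $g:\Omega\times\R\to\R$ is measurable in $x$, and $|g(x,s)-g(x,s')|\le L|s-s'|$ for some $L$. For every $\eps>0$ there is $k_\eps\in L^2$ with $|g(x,s)|\le\eps|s|+k_\eps(x)$.
\end{itemize}
Mild solutions define a continuous semigroup $S(t)$. By the Gronwall lemma the maps $S(t)$, $t\in[0,1]$, have a common Lipschitz constant, and $\|S(t)u\|\le C(1+\|u\|)$. The Duhamel formula now gives (L1). It also shows that $S(t)$ is compact for $t>0$, so (H3) holds.

Put $g_s(x,s)=\limsup_{k\to\infty}k\,(g(x,s+1/k)-g(x,s))$. This function is jointly measurable and bounded by $L$. For $y\in H^1(\tau,1;L^2)$ the one-dimensional chain rule, applied for almost every $x$, gives $\partial_t[g(x,y)]=g_s(x,y)\partial_ty$. The difference $w=u-v$ of two solutions satisfies
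\begin{equation}\label{diff}
w=T(\cdot)w(0)+\K(Vw),\qquad V=\int_0^1g_s(x,u^\alpha)\,d\alpha,\qquad u^\alpha=\alpha u+(1-\alpha)v .
\end{equation}
In particular $N(u(0))-N(v(0))=\K(Vw)(1)$. The next lemma is the key step.

\begin{Lemma}\label{lem:avg}
Conditions (HA1), (HA2) and (Hg) imply (L2)$_{\rm s}$.
\end{Lemma}
\begin{proof}
Let $u_n,v_n$ be solutions whose initial data are as in (L2). Let $w_n$, $V_n$ and $u_n^\alpha$ be given by \eqref{diff}. We first show that
\begin{equation}\label{weak}
V_n\to0\quad\text{weakly-$*$ in }L^\infty((0,1)\times\Omega).
\end{equation}
Fix $\alpha$, and put $z_n=u_n^\alpha/R_n$ and $a_n=g_s(x,u_n^\alpha)$. By (Hg), the functions $g(x,u_n)/R_n$, $g(x,v_n)/R_n$ and $g(x,u_n^\alpha)/R_n$ tend to zero in $\HH$. In particular \eqref{conv} holds. For $\psi\in C_c^1((0,1);L^2)$ we have
\[
\int_0^1\!\!\int_\Omega a_n\,\partial_tz_n\,\psi\,dm\,dt=-\int_0^1\!\!\int_\Omega\frac{g(x,u_n^\alpha)}{R_n}\,\partial_t\psi\,dm\,dt\longrightarrow0 .
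\]
By \eqref{conv}, $\psi\,\partial_tz_n\to\psi\,\partial_tz$ in $L^1$. So every weak-$*$ limit point $a$ of the bounded sequence $a_n$ satisfies $a\,\partial_tz=0$. By Lemma \ref{lem:speed}, $a=0$. Integration over $\alpha$ and dominated convergence give \eqref{weak}.

We may assume that $w_n(0)\ne0$. The functions $\omega_n=w_n/\|w_n(0)\|$ are bounded in $C([0,1];L^2)$. By \eqref{diff} and \eqref{compact} they form a relatively compact sequence in $\HH$. Together with \eqref{weak}, this gives $V_n\omega_n\rightharpoonup0$ in $\HH$. Hence $\K(V_n\omega_n)(1)\to0$ in $L^2$, as required.
\end{proof}

We now make this argument quantitative.

\begin{Lemma}\label{lem:quant}
Assume (HA1), (HA3) and (Hg). If $|g(x,s)|\le k(x)$ for some $k\in L^2$, then (L3) holds.
\end{Lemma}
\begin{proof}
Clearly $N$ is bounded. Let $u,v$ be solutions with $R=\|Pu(0)\|\ge1$, $\|(I-P)u(0)\|\le D$ and $\|u(0)-v(0)\|\le D$. Constants below may depend on $D$. Put
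\[
\frac1{r_*}=\frac12-\frac1r,\qquad \sigma=\frac{\kappa}{18r_*},\qquad \tau=R^{-\sigma},\qquad \eps=R^{-1/3},
\]
so that $\eps\le\tau\le1$. Let $z=T(\cdot)Pu(0)/R$ and $\zeta=\partial_tz$. On $[0,1]$ we have $\zeta(t)\in E^+$, $0<c\le\|\zeta(t)\|\le C$ and $\|\partial_t\zeta(t)\|\le C$. The function $y=u^\alpha-Rz$ has the form $T(\cdot)y(0)+\K h$ with $\|y(0)\|\le2D$ and $\|h\|_\HH\le\|k\|$. By \eqref{maxreg},
\[
\|\partial_ty\|_{L^2(\tau,1;L^2)}\le C\tau^{-1/2}.
\]

\emph{Step 1. The primitive of $V$ is small.} Let $a=g_s(x,u^\alpha)$ and $\chi(\zeta)=\zeta/(\zeta^2+\eps^2)$. Then $|\chi|\le\eps^{-1}$ and $|\chi'|\le\eps^{-2}$. Since $Ra\zeta=\partial_t[g(x,u^\alpha)]-a\,\partial_ty$, for $t\in[\tau,1]$ and almost every $x$ we have
\[
\int_\tau^ta\,ds=\int_\tau^t\frac{a\,\eps^2}{\zeta^2+\eps^2}\,ds+\frac1R\Big[g(x,u^\alpha)\chi(\zeta)\Big]_\tau^t-\frac1R\int_\tau^t\Big(g(x,u^\alpha)\chi'(\zeta)\partial_t\zeta+a\chi(\zeta)\partial_ty\Big)ds .
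\]
We take the norm in $L^1(\Omega)$. In the first term we split $\Omega$ according to whether $|\zeta|\le\sqrt\eps$, and we use (HA3). This gives
\[
\Big\|\int_\tau^ta\,ds\Big\|_{L^1}\le C(\eps^{\kappa/2}+\eps)+\frac CR\big(\eps^{-1}+\eps^{-2}+\eps^{-1}\tau^{-1/2}\big)\le CR^{-\kappa/6}.
\]
After integration over $\alpha$, the same bound holds for $W(t)=\int_\tau^tV\,ds$. Since $|W|\le L$, we get $\|W(t)\|_{L^{r_*}}\le CR^{-\kappa/(6r_*)}=C\tau^3$. The operator $A$ is invertible, so the H\"older inequality yields
\begin{equation}\label{Wsmall}
\|W(t)\varphi\|\le C\tau^3\|A\varphi\|\quad\text{for }\varphi\in D(A),\ t\in[\tau,1].
\end{equation}

\emph{Step 2. The effect on solutions is small.} Let $w_0=w(0)$ and
\[
F(t)=\int_0^tT(t-s)V(s)T(s)w_0\,ds .
\]
The parts of this integral where $s<\tau$ or $s>t-\tau$ are bounded by $C\tau\|w_0\|$. If $t>2\tau$, integration by parts turns the remaining part into
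\[
T(\tau)W(t-\tau)T(t-\tau)w_0+\int_\tau^{t-\tau}\big(AT(t-s)W(s)T(s)-T(t-s)W(s)AT(s)\big)w_0\,ds .
\]
By \eqref{Wsmall} its norm is at most $C\tau^3\tau^{-2}\|w_0\|$. Thus $\|F(t)\|\le C\tau\|w_0\|$ on $[0,1]$. By \eqref{diff}, the function $e=w-T(\cdot)w_0$ satisfies $e=F+\K(Ve)$. The Gronwall lemma gives $\|e(1)\|\le CR^{-\sigma}\|w_0\|$, which is (L3).
\end{proof}

Lemmas \ref{lem:avg} and \ref{lem:quant}, combined with Theorem \ref{thm:main}, prove the main result of this section.

\begin{Theorem}\label{thm:pde}
Assume (HA1), (HA2) and (Hg), with any Lipschitz constant $L$. Then the semigroup of \eqref{pde} in $L^2$ satisfies the conclusions of Theorem \ref{thm:exist} and of Theorem \ref{thm:main}(i) and (ii). In particular $\J$ is the smallest closed set which attracts all bounded sets in the sense \eqref{global}. If in addition (HA3) holds and $|g(x,s)|\le k(x)$ with $k\in L^2$, then \eqref{thick} and \eqref{track} hold with $\gamma=\gamma_2$.
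\end{Theorem}

From now on, a domain is a connected open subset of $\R^d$ with the Lebesgue measure.

\begin{Corollary}\label{cor:rd}
Consider \eqref{rd} with Dirichlet conditions in any bounded domain, or with Neumann conditions in a bounded Lipschitz domain. Let $\lambda_n<\beta<\lambda_{n+1}$ for some $n\ge1$, and assume (Hg). Put $\gamma_0=\beta-\lambda_1$ and $\gamma_2=\lambda_{n+1}-\beta$. Then \eqref{global} holds for every bounded $B\subset L^2$, and \eqref{thick} and \eqref{track} hold for every $\gamma\in(0,\gamma_2)$. If the domain is smooth and $g$ is bounded, then they hold with $\gamma=\gamma_2$. In particular \eqref{rate} holds in that case.
\end{Corollary}
\begin{proof}
The operator $A=\Delta+\beta$ is self-adjoint, so \eqref{split} holds with the stated constants and $\gamma_1=\beta-\lambda_n$. Its eigenfunctions are real-analytic in $\Omega$, which gives (HA2).

It remains to check (HA3) for smooth $\Omega$. The embedding follows from $D(A)\subset H^2(\Omega)$. We have $E^+\subset C^\infty(\overline\Omega)$. The elements of $E^+$ which vanish to infinite order at a given $x_0\in\overline\Omega$ form an $A$-invariant subspace. This subspace is trivial, because Dirichlet and Neumann eigenfunctions vanish to finite order at every point of $\overline\Omega$, see \cite{DF}.

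Extend a basis of $E^+$ smoothly to $\R^d$. For each unit $\varphi_0\in E^+$ and each $x_0\in\overline\Omega$ there are a direction $e$, an integer $k\ge0$ and $c>0$ such that $|\partial_e^k\varphi|\ge c$ on a ball around $x_0$, for all $\varphi\in E^+$ close to $\varphi_0$. If $k=0$, the set $\{|\varphi|\le\eps\}$ misses this ball for $\eps<c$. If $k\ge1$, we use the one-dimensional sublevel estimate (see \cite{CCW}): a function with $|f^{(k)}|\ge c$ on an interval satisfies $|\{|f|\le\eps\}|\le C_k(\eps/c)^{1/k}$. By the Fubini theorem, the part of $\{|\varphi|\le\eps\}$ in the ball has measure at most $C\eps^{1/k}$. The pairs $(\varphi_0,x_0)$ form a compact set, and a finite covering gives (HA3).
\end{proof}

\subsection{Bounded nonlinearities which are only locally Lipschitz}
For the attraction alone no global bound on $g_s$ is needed. The next result covers, for example, $g(u)=\sin(e^u)$.

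\begin{Theorem}\label{thm:bounded}
Let $\Omega$ be a smooth bounded domain and let $\lambda_n<\beta<\lambda_{n+1}$. Let $g\in C(\overline\Omega\times\R)$ be bounded, and locally Lipschitz in $s$ uniformly in $x$. Consider \eqref{rd} in $X=C(\overline\Omega)$ with Neumann conditions, or in $X=C_0(\Omega)$ with Dirichlet conditions. Then the conclusions of Theorem \ref{thm:exist} and of Theorem \ref{thm:main}(i) hold in $X$.
\end{Theorem}
\begin{proof}
The following facts are standard consequences of parabolic smoothing. The equation defines a continuous semigroup on $X$. The operators $T(t)$ are compact on $X$ for $t>0$ and satisfy \eqref{split} there with $\gamma_1>0$. Finally, $\|(\K h)(t)\|_{C^1(\overline\Omega)}\le C\|h\|_{L^\infty}$ for $t\in[0,1]$. Hence (H3) and (L1) hold, and $N(X)$ is relatively compact in $X$.

To check (L2), let $u_n,v_n$ be solutions with initial data as in (L2). Both $u_n/R_n$ and $v_n/R_n$ satisfy \eqref{conv}, with the same $z$. Put $G(x,s)=\int_0^sg(x,s')\,ds'$. Then
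\[
g(x,u_n)\frac{\partial_tu_n}{R_n}-g(x,v_n)\frac{\partial_tv_n}{R_n}=\partial_t\,\frac{G(x,u_n)-G(x,v_n)}{R_n}.
\]
The fraction on the right is bounded by $\|g\|_{L^\infty}|u_n-v_n|/R_n$, so it tends to zero in $\HH$. Therefore every weak-$*$ limit point $h$ of $h_n=g(x,u_n)-g(x,v_n)$ satisfies $h\,\partial_tz=0$. By Lemma \ref{lem:speed}, $h_n\rightharpoonup0$ in $\HH$. So $N(u_n(0))-N(v_n(0))=(\K h_n)(1)$ tends to zero in $L^2$. By compactness it tends to zero in $X$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Gradient dependence and resonance}
With Dirichlet conditions we can average in space as well as in time. Let $\Omega$ be a bounded Lipschitz domain, let $\beta\ge\lambda_1$, and consider in $X=L^2$ the problem
\begin{equation}\label{grad}
u_t=\Delta u+\beta u+g(x,u,\nabla u),\qquad u|_{\partial\Omega}=0 .
\end{equation}
Let $P$ be the orthogonal projection on the span of the eigenfunctions of $A=\Delta+\beta$ with \emph{nonnegative} eigenvalues. In \eqref{split} we let $-\gamma_2$ be the largest negative eigenvalue of $A$ and $\gamma_1$ the smallest nonnegative one. For $\gamma_0$ we take any positive number with $\gamma_0\ge\beta-\lambda_1$.

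\begin{Lemma}\label{lem:jacobian}
Let $p\in E^+\setminus\{0\}$, $z=T(\cdot)p$ and $Z=(z,\nabla z)$. Then $\nabla z\ne0$ almost everywhere in $\R\times\Omega$. If $\beta$ is not an eigenvalue of $-\Delta$, then also $\det D_{t,x}Z\ne0$ almost everywhere.
\end{Lemma}
\begin{proof}
The function $z$ is real-analytic on $\R\times\Omega$, so it suffices to show that neither quantity vanishes identically. Each $z(t,\cdot)$ is a nonzero element of $C_0(\Omega)$, and so it is not constant. This proves the first claim.

Write $z=e^{\mu t}\varphi+\sum_ie^{\mu_it}\varphi_i$ with eigenfunctions $\varphi\neq0$ and $\varphi_i$, where $\mu_i<\mu$. If $\beta$ is not an eigenvalue, then $\mu>0$. Changing the sign of $p$ if necessary, we may assume that $\varphi$ is positive somewhere. On the set $\{\varphi>0\}$,
\[
\lim_{t\to\infty}e^{-(d+1)\mu t}\det D_{t,x}Z=\mu\det\begin{pmatrix}\varphi&\nabla\varphi^\intercal\\ \nabla\varphi&D^2\varphi\end{pmatrix}=\mu\,\varphi^{d+1}\det D^2\ln\varphi .
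\]
For every $\eta\in\R^d$ the function $e^{-\eta\cdot x}\varphi(x)$ attains a positive maximum in $\Omega$, and at that point $\nabla\ln\varphi=\eta$. So $\nabla\ln\varphi$ maps $\{\varphi>0\}$ onto $\R^d$. By the Sard theorem its Jacobian is not identically zero.
\end{proof}

\begin{Theorem}\label{thm:grad}
Let $g\in C^1(\Omega\times\R^{1+d})$ have bounded first derivatives, and let $|g(x,\xi)|\le\eps|\xi|+C_\eps$ for every $\eps>0$. Assume one of the following:
\begin{itemize}
\item[(a)] $\beta$ is not an eigenvalue of $-\Delta$;
\item[(b)] $g$ does not depend on $\nabla u$, and (G) holds.
\end{itemize}
Then the semigroup of \eqref{grad} satisfies the conclusions of Theorem \ref{thm:exist} and of Theorem \ref{thm:main}(i) and (ii). Condition (b) holds for every $\beta\ge\lambda_1$ if $g=g(x,s)$ is bounded and $s\,g(x,s)\ge c|s|$ for some $c>0$ and all $|s|\ge s_0$.
\end{Theorem}
\begin{proof}
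The problem has a unique weak solution in $C([0,1];L^2)\cap L^2(0,1;H^1_0)$. The difference $w=u-v$ of two solutions satisfies
\[
w=T(\cdot)w(0)+\K\big(V\cdot(w,\nabla w)\big),\qquad V=\int_0^1D_\xi g(x,u^\alpha,\nabla u^\alpha)\,d\alpha .
\]
The energy estimate and \eqref{maxreg} give
\begin{equation}\label{energy}
\sup_{t\in[0,1]}\|w(t)\|+\|\nabla w\|_\HH\le C\|w(0)\|,\qquad \|Aw\|_{L^2(\tau,1;L^2)}\le C_\tau\|w(0)\| .
\end{equation}
Comparing $u$ with the solution which starts from zero, we get $\|g(x,u,\nabla u)\|_\HH\le\eps\|u(0)\|+C_\eps$ for every $\eps>0$. Thus (H3), (L1) and the Lipschitz property in (L2)$_{\rm s}$ hold. Let $u_n,v_n$ be solutions with initial data as in (L2).

\emph{Step 1. Convergence of derivatives.} The functions $z_n=u_n/R_n$ satisfy \eqref{conv}. We claim that
\begin{equation}\label{H1conv}
(z_n,\nabla z_n)\to Z\quad\text{in }H^1_{\rm loc}((0,1)\times\Omega).
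\end{equation}
The spatial derivatives of $z_n$ up to order two converge by \eqref{conv} and interior elliptic regularity. So only $\partial_t\nabla z_n$ needs an argument. Let $3\tau<1$, $s\in(\tau,2\tau)$ and $0<h<\tau$. We apply \eqref{energy} to the solutions $u_n(s+h+\cdot)$ and $u_n(s+\cdot)$, and obtain
\[
\|A(z_n(\cdot+h)-z_n)\|^2_{L^2(3\tau,1;L^2)}\le C_\tau\|z_n(s+h)-z_n(s)\|^2 .
\]
We average over $s$, divide by $h^2$ and let $h\to0$. This gives
\[
\|A\partial_tz_n\|_{L^2(3\tau,1;L^2)}\le C_\tau\|\partial_tz_n\|_{L^2(\tau,1;L^2)},
\]
and the right-hand side is bounded. We now apply the inequality
\begin{equation}\label{interp}
\|\nabla y\|^2\le\|y\|\,\|\Delta y\|\quad\text{for }y\in D(A)
\end{equation}
to $y=\partial_t(z_n-z)$, and \eqref{H1conv} follows. The same holds for $v_n/R_n$. Hence $Z_n=(u_n^\alpha,\nabla u_n^\alpha)/R_n$ tends to $Z$ in $H^1_{\rm loc}$ for every fixed $\alpha$.

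\emph{Step 2. Averaging.} Let $a_n=D_\xi g(x,R_nZ_n)$. By the chain rule,
\[
a_n\cdot\partial_tZ_n=\partial_t\frac{g(x,R_nZ_n)}{R_n},\qquad a_n\cdot\partial_{x_i}Z_n=\partial_{x_i}\frac{g(x,R_nZ_n)}{R_n}-\frac{g_{x_i}(x,R_nZ_n)}{R_n}.
\]
The right-hand sides tend to zero in the sense of distributions. So every weak-$*$ limit point $a$ of $a_n$ satisfies $a\cdot\partial_tZ=0$ and $a\cdot\partial_{x_i}Z=0$ for all $i$. In case (a) the matrix $D_{t,x}Z$ is invertible almost everywhere by Lemma \ref{lem:jacobian}, and so $a=0$. In case (b) we have $a=(a_0,0,\dots,0)$ and $a_0\nabla z=0$, and again $a=0$. Consequently $V_n\to0$ weakly-$*$ in $L^\infty$.

\emph{Step 3. Proof of (L2)$_{\rm s}$.} Let $\omega_n=w_n/\|w_n(0)\|$ and $F_n=V_n\cdot(\omega_n,\nabla\omega_n)$. By \eqref{energy}, $F_n$ is bounded in $\HH$. By \eqref{compact}, \eqref{energy} and \eqref{interp}, the sequence $(\omega_n,\nabla\omega_n)$ is relatively compact in $L^2((\tau,1)\times\Omega)$ for every $\tau>0$. Hence $F_n\rightharpoonup0$ in $\HH$ and $(\K F_n)(1)\to0$. So (L2)$_{\rm s}$ holds, and Theorem \ref{thm:main} applies in both cases.

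\emph{Step 4. The sign condition implies (G).} If $g$ is bounded, then for large $D$ the set $Q=\{\|(I-P)u\|\le D\}$ is absorbing and positively invariant. The norms of $L^1$ and $L^2$ are equivalent on $E^+$. So every solution in $Q$ satisfies
\[
\frac12\frac d{dt}\|Pu\|^2\ge\int_\Omega g(x,u)\,u\,dx-\int_\Omega g(x,u)(I-P)u\,dx\ge c\|u\|_{L^1}-C\ge c'\|Pu\|-C'
\]
with $c'>0$. Thus $\|Pu\|\le\max\{R,C'/c'\}$ on $K_R$, and $K_R$ is bounded.
\end{proof}

\begin{Remark}
Let $g$ be as in Theorem \ref{thm:grad} and independent of $\nabla u$. By Remark \ref{rem:H}, whenever \cite[Theorem 3]{BCGK} applies to \eqref{grad} with the above $P$, its conclusion \eqref{local} can be replaced by \eqref{global}. This holds with or without resonance.
\end{Remark}

\section{Sharpness of the exponent and of the assumptions}\label{sec:sharp}

\subsection{Lower bound for the thickness}

\begin{Theorem}\label{thm:optimal}
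Consider \eqref{rd} in a smooth bounded domain, with Dirichlet or Neumann conditions and $\lambda_n<\beta<\lambda_{n+1}$. Let $\varphi>0$ be the first eigenfunction. There are a bounded $g$ satisfying (Hg) and a constant $c_*>0$ such that
\[
\diam\Phi(r\varphi)\ge c_*\,r^{-\frac{\lambda_{n+1}-\beta}{\beta-\lambda_1}}\quad\text{for all }r\ge3 .
\]
In the Neumann case $g$ does not depend on $x$.
\end{Theorem}
\begin{proof}
Let $\gamma_0=\beta-\lambda_1$ and $a>\gamma_2=\lambda_{n+1}-\beta$. Take $h\in C_c^\infty((-2,2))$ with $h(s)=as$ for $|s|\le1$ and $h\ge0$ on $[0,\infty)$. Define
\[
g(x,s)=\varphi(x)\,h\big(s/\varphi(x)\big).
\]
Let $\psi$ be a unit eigenfunction for $\lambda_{n+1}$, let $E=E^+\oplus\R\psi$, and let $\Pi$ be the orthogonal projection on $E$. The norm $\|u\|_\varphi=\|u/\varphi\|_{L^\infty}$ is finite on $E$. In the Dirichlet case this follows from the Hopf lemma. By the maximum principle, $\|T(t)u\|_\varphi\le e^{\gamma_0t}\|u\|_\varphi$.

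The eigenvalues of $A+a$ on $E$ are positive. So for $u_0$ in an open neighbourhood $U$ of zero in $E$, the function $e^{(A+a)t}u_0$, $t\le0$, stays in $\{\|u\|_\varphi\le1\}$ and solves \eqref{rd}. Thus $U\subset\J$. Choose $c_0\in(0,1)$ with $c_0\varphi\in U$. Then $S(t)(c_0\varphi)=c(t)\varphi$, where $c'=\gamma_0c+h(c)$. Let $t_1$ be the time at which $c(t_1)=3$.

For small $y\in E$ put $w_y(t)=S(t)(c_0\varphi+y)-c(t)\varphi$. The nonlinearity is Lipschitz in the norm $\|\cdot\|_\varphi$, and
\[
\|g(x,c\varphi+w)-g(x,c\varphi)-h'(c)w\|_\varphi\le C\|w\|_\varphi^2 .
\]
Hence the Duhamel formula and the Gronwall lemma give
\[
\Big\|w_y(t_1)-e^{\int_0^{t_1}h'(c(t))\,dt}\,T(t_1)y\Big\|_\varphi\le C\|y\|_\varphi^2 .
\]
So the continuous map $y\mapsto\Pi w_y(t_1)$ has an invertible derivative at zero. By the Brouwer degree, it maps every neighbourhood of zero in $E$ onto a neighbourhood of zero. We can therefore choose $y$ such that $c_0\varphi+y\in U$, $\|w_y(t_1)\|_\varphi\le1$, and $\Pi w_y(t_1)=\delta\psi$ with $\delta>0$.

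The points $3\varphi$ and $3\varphi+w_y(t_1)$ belong to $\J$ and are at least $2\varphi$. The latter property is preserved by $T(t)$, and $g$ vanishes on such functions. So both points evolve by $T(t)$. At time $t$ their projections on $E^+$ both equal $3e^{\gamma_0t}\varphi$, and their distance is at least $\delta e^{-\gamma_2t}$. It remains to put $r=3e^{\gamma_0t}$.
\end{proof}

The rate $\gamma_2$ in \eqref{track} is also optimal, as the case $g=0$ shows.

\subsection{Necessity of the condition on eigenfunctions}

\begin{Theorem}\label{thm:necessary}
In the setting of Section \ref{sec:setting}, let $m$ be nonatomic and let $A$ be self-adjoint and satisfy (HA1). Then $\lim_{\|p\|\to\infty}\diam\Phi(p)=0$ holds for every $g$ satisfying (Hg) if and only if (HA2) holds.
\end{Theorem}
\begin{proof}
Sufficiency is part of Theorem \ref{thm:pde}. If (HA2) fails, there is a real eigenfunction $\varphi$, with eigenvalue $\mu>0$, which vanishes on a set $\Omega_0$ of positive measure. Let $n=\dim E^+$. The restrictions of elements of $D(A)$ are dense in the infinite dimensional space $L^2(\Omega_0)$. So restriction to $\Omega_0$ is injective on some $(n+1)$-dimensional subspace of $D(A)$.

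For large $a$ the quadratic form of $A+a\mathbf 1_{\Omega_0}$ is positive definite on this subspace. By the min-max principle, $A+a\mathbf 1_{\Omega_0}$ has orthonormal eigenfunctions $e_1,\dots,e_{n+1}$ with positive eigenvalues $\nu_1,\dots,\nu_{n+1}$. Put $k=\sum_j|e_j|$ and
\[
g(x,s)=a\mathbf 1_{\Omega_0}(x)\max\{-k(x),\min\{s,k(x)\}\}.
\]
This function satisfies (Hg). For $r\in\R$ and $|c_j|\le1$, the function $re^{\mu t}\varphi+\sum_jc_je^{\nu_jt}e_j$ is a bounded solution of \eqref{pde} on $(-\infty,0]$. We can choose the $c_j$ so that $q=\sum_jc_je_j\ne0$ and $Pq=0$. Then $\{0,q\}\subset\Phi(r\varphi)$ for every $r$.
\end{proof}

\subsection{Two scalar equations without global attraction}
The first example shows that Theorem \ref{thm:grad}(a) is false for Neumann conditions.

\begin{Example}
On $(0,\pi)$ let
\[
q(x)=17\cos x-\cos3x,\qquad b(x)=-\frac{17\sin x\cos x}{4+6\sin^2x}.
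\]
Then $q'=-\sin x\,(8+12\sin^2x)$ and $q''+q/2=-34\sin^2x\cos x$. Hence $q''+q/2+bq'=0$ and $|q'|\le20$. Take $h\in C_c^\infty(\R)$ with $h(s)=s$ for $|s|\le20$. Take a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,K]$ and $\chi=1$ on $[K+1,\infty)$. Consider
\[
u_t=u_{xx}+\tfrac12u+b(x)\chi(u)h(u_x),\qquad u_x(t,0)=u_x(t,\pi)=0 .
\]
There is no resonance, and $E^+$ consists of the constants. The nonlinearity is smooth, has bounded derivatives, and is bounded independently of $K$.

By the Duhamel formula, every solution bounded in the past satisfies $\limsup_{t\to-\infty}\|u(t)\|_{L^\infty}\le K_0$, with $K_0$ independent of $K$. Choose $K>K_0$. For very negative $t$ such a solution solves the linear equation, so it equals $ce^{t/2}$. Since $h(0)=0$, it equals $ce^{t/2}$ for all $t$. Thus $\J=E^+$. On the other hand, for $r\ge K+19$ the function $re^{t/2}+q(x)$ is a solution for $t\ge0$, and its distance from $\J$ is a positive constant.
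\end{Example}

The second example shows that (G) cannot be omitted from Theorem \ref{thm:grad}(b).

\begin{Example}
Consider the resonant problems
\[
u_t=u_{xx}+4u\pm\tanh u,\qquad u(t,0)=u(t,\pi)=0 .
\]
With the plus sign, \eqref{global} holds by Theorem \ref{thm:grad}. We show that it fails with the minus sign.

Let $u$ be a solution bounded in the past. By smoothing, it is bounded in $L^\infty$ for $t\le0$. The function $\tilde u(t,x)=u(t,\pi-x)$ is also a solution, and the sine series of $w=u-\tilde u$ contains only the modes $\sin2kx$. Therefore, for $t\le0$ and some $c>0$,
\[
\frac12\frac d{dt}\|w\|^2\le-\int_0^\pi(\tanh u-\tanh\tilde u)\,w\,dx\le-c\|w\|^2 .
\]
Since $w$ is bounded in the past, $w=0$. So every element of $\J$ is orthogonal to $\sin2x$.

Now let $u(0)=4\sin x+\sin2x$, so that $u(0)\ge2\sin x$. The function $2e^{2t}\sin x$ is a subsolution, and hence $u\ge2e^{2t}\sin x$. Using $\int_0^\pi\sin2x\,dx=0$ and $1-\tanh s\le2e^{-2s}$, we obtain
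\[
\Big|\frac d{dt}\int_0^\pi u\sin2x\,dx\Big|=\Big|\int_0^\pi(1-\tanh u)\sin2x\,dx\Big|\le2\int_0^\pi e^{-4e^{2t}\sin x}\,dx\le\frac\pi2e^{-2t}.
\]
Thus $\int_0^\pi u\sin2x\,dx\ge\pi/2-\pi/4$ for all $t\ge0$, and $u(t)$ does not approach $\J$.
\end{Example}

\end{document}
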